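# Instability of the non-equilibrium steady state of lattice fermions at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogata proved that the two-temperature steady state of the free fermion chain is macroscopically unstable under weak coupling to a finite system, assuming a cut-off, smoothness and the Fermi golden rule. We prove instability for every nonzero coupling constant, under a necessary and sufficient condition on the finite system. If the form factor is bounded below near one pair of opposite momenta, the Liouvillean has purely absolutely continuous spectrum, its correlations decay exponentially, and entropy production is strictly positive. The same holds for every finite-range interaction, outside an explicit finite set of coupling constants. The method also gives strictly positive entropy production at every nonzero coupling for a class of spin–fermion models.

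## 1. Introduction

### 1.1 The model

Let $\mathfrak h=\ell^2(\mathbb Z)$, with $g(x)=(2\pi)^{-1/2}\int_{-\pi}^{\pi}e^{ikx}\hat g(k)\,dk$. Let $h$ be multiplication by $\cos k-\gamma$. Decompose $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$ according to the sign of $k$.

Fix positive numbers $\beta_+\ne\beta_-$, and let $\beta$ be the operator equal to $\beta_\pm$ on $\mathfrak h_\pm$. The steady state of the chain is the gauge-invariant quasi-free state $\omega_\rho$ with density $\rho=(1+e^{\beta h})^{-1}$.

Put $\mathcal O=M_d\otimes\mathrm{CAR}(\mathfrak h)$. Given self-adjoint $H_S\in M_d$ and $V\in\mathcal O$, let $\alpha_t=e^{t\delta}$ be the perturbation of the free fermion dynamics by
$$U=H_S+\lambda V,\qquad \lambda\in\mathbb R .$$
*Normal* means normal with respect to $\omega=d^{-1}\mathrm{tr}\otimes\omega_\rho$. Replacing the trace by any state $\omega_S$ on $M_d$ gives the same notion. Following [O], $\omega_\rho$ is *macroscopically unstable* if, for every $\omega_S$, no weak-\* limit point of $T^{-1}\int_0^T(\omega_S\otimes\omega_\rho)\circ\alpha_t\,dt$, as $T\to\infty$, is normal.

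We write $L$ for the standard Liouvillean of $\alpha$, and $N$ for the number operator in the Araki–Wyss representation of $\omega$ (see §2). The entropy production observable [JP1] is $\sigma=i\lambda[V,d\Gamma(\beta h)]$. It belongs to $\mathcal O$ for all interactions considered here.

### 1.2 Known results

The main theorem of Ogata [O] concerns
$$V=Y\otimes\big(a(f)+a^*(f)\big),\qquad Y=Y^*\in M_d. \tag{1}$$
It assumes that $\hat f$ has three $L^2$ derivatives, is supported in $\{\sin^2k\ge v\}$, and is nonzero at all resonant momenta $\pm k_{ij}$. It also assumes that $H_S$ has simple spectrum, that $Y$ has no vanishing off-diagonal entry, and a further positivity condition. It concludes that $L$ has no eigenvalues, and hence that $\omega_\rho$ is unstable, for $0<|\lambda|<\lambda_1$. The threshold $\lambda_1$ vanishes like $|\beta_+-\beta_-|^{200/11}$ and like $v^{50/9}$.

The related results for interacting systems are also perturbative.

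- Absence of normal invariant states at weak coupling is due to Jakšić and Pillet [JP2] for the spin–fermion model. For bosonic reservoirs it is due to Dereziński and Jakšić [DJ] and to Merkli, Mück and Sigal [MMS].
- Aschbacher and Spohn [AS] gave an algebraic criterion for strictly positive entropy production in the spin–fermion model at weak coupling.
- For Fermi gases coupled by local interactions, Jakšić and Pillet [JP3] proved strictly positive entropy production for a dense set of interactions at weak coupling.

The recent accounts [B+] and [DJP2, Theorem 18.2] retain the weak coupling hypothesis. The results of this kind at arbitrary coupling that I know concern quadratic Hamiltonians, for example [Ne, As].

### 1.3 New results

Call a unit vector $\chi\in\mathbb C^d$ *dark* if $Up_\chi=Ep_\chi$ for some real $E$, where $p_\chi=|\chi\rangle\langle\chi|\otimes1$. For (1) with $\lambda f\neq0$, this means that $\chi$ is an eigenvector of $H_S$ and $Y\chi=0$. Consider the following statements.

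**(a)** There is no dark vector.

**(b)** $\omega_\rho$ is macroscopically unstable.

**(c)** There is no normal $\alpha$-invariant state.

**(d)** $L$ has purely absolutely continuous spectrum.

**(e)** There are $C,\kappa>0$ such that, for all $t\in\mathbb R$ and $\phi,\psi\in D(e^N)$,
$$|\langle\phi,e^{itL}\psi\rangle|\le Ce^{-\kappa|t|}\,\|e^N\phi\|\,\|e^N\psi\|.$$

**(f)** There is $\kappa>0$ such that every normal state $\nu$ satisfies
$$\liminf_{|t|\to\infty}\frac1{|t|}\int_0^t\nu(\alpha_r(\sigma))\,dr\ge2\kappa .$$

In particular, (f) says that every steady state reached from a normal state has entropy production at least $2\kappa$.

For $f=f_+\oplus f_-$, define even spectral densities $m_\pm$ by
$$\int\phi(E)m_\pm(E)\,dE=\langle f_\pm,(\phi(h)+\phi(-h))f_\pm\rangle. \tag{2}$$

**Theorem 1 (Ogata's interaction).** Let $V$ be given by (1), with arbitrary $d$, $H_S$, $Y$ and $f\in\ell^2(\mathbb Z)$. Let $\lambda$ be any nonzero real number.

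1. If $m_+m_-$ is not almost everywhere zero, then (a), (b) and (c) are equivalent.
2. If $m_+$ and $m_-$ are bounded below by a positive constant on a common open interval, then (a)–(f) are equivalent.

Part 1 covers every nonzero real-valued $f\in\ell^2(\mathbb Z)$. Part 2 applies whenever $\hat f$ is continuous and nonzero at one pair $\pm k_0$ with $0<k_0<\pi$. For $d\geq2$, the assumptions of [O] imply both this condition and (a). Thus Ogata's theorem holds with $\lambda_1=\infty$, and with the stronger conclusions (d)–(f).

**Theorem 2 (all finite-range interactions).** Let $V$ be any self-adjoint element of $M_d\otimes\mathrm{CAR}(\ell^2(\{1,\dots,\ell\}))$. There is a set $\mathcal E$ of at most $(\ell-1)d\,2^\ell$ real numbers such that (a)–(f) are equivalent for every $\lambda\notin\mathcal E\cup\{0\}$. The set $\mathcal E$ depends only on $V$ and is given explicitly in §6.

For $d=1$, this says that *every* non-scalar local perturbation destabilizes $\omega_\rho$, at all but finitely many coupling constants.

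The last theorem concerns the spin–fermion model of [JP2, AS]. Its algebra is $M_d\otimes\mathrm{CAR}(\mathfrak h_+)\otimes\mathrm{CAR}(\mathfrak h_-)$, where $(\mathfrak h_\pm,h_\pm)$ are now general reservoirs at inverse temperatures $\beta_+\ne\beta_-$. The reference state is the product of the normalized trace and the two thermal states. The interaction is
$$V=\sum_\pm Q_\pm\big(a(f_\pm)+a^*(f_\pm)\big),\qquad Q_\pm=Q_\pm^*\in M_d,\quad f_\pm\in D(h_\pm).$$

**Theorem 3 (spin–fermion model).** Suppose that the densities (2) exist and are continuous and strictly positive on $\mathbb R$. Suppose that $\{H_S,Q_+,Q_-\}'=\mathbb C1$ and that $[e^{itH_S}Q_+e^{-itH_S},Q_-]\ne0$ for some $t$. Then (c) and (f) hold for every $\lambda\ne0$.

**Remarks.**

1. Theorem 1 needs some condition on $f$. If $f_-=0$, then $U$ is fixed by the free flow on $\mathfrak h_-$, and Araki's perturbation of $\omega$ by $\beta_+U$ is a normal invariant state.
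2. Exceptional couplings do occur in Theorem 2. Take $d=1$, $\lambda=1$ and $V=-(a_1^*a_2+a_2^*a_3+\text{h.c.})$. The local unitary $e^{i\pi a_2^*a_2}$ conjugates $\alpha$ to the free dynamics, so (a) holds and (c) fails.
3. Theorem 3 assumes positivity of $m_\pm$ everywhere, whereas the weak coupling results need it only at the Bohr frequencies.
4. The rate $\kappa$ comes from compactness and is not explicit. We do not prove uniqueness of the perturbed steady state, and we do not treat $\beta_+=\beta_-$.

The proof rests on an alternative. Either (e) holds, or some invariant state satisfies KMS conditions for both the incoming and the outgoing fields (§3). Liouville's theorem shows that such a state has no scattering between the two temperatures (§4), and this forces a dark vector.

We use Cook's method for asymptotic fields, Araki's self-dual formalism and parity extension, positive commutators as in [Me, O], and complex deformation as in [JP2]. Our commutator becomes positive only after averaging in time, and no expansion in $\lambda$ is made.

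## 2. Preliminaries

In §§2–4, $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$ and the self-adjoint operator $h=h_+\oplus h_-$ are arbitrary. The interaction $V$ is any self-adjoint polynomial, with coefficients in $M_d$, in creation and annihilation operators of vectors in $D(h)$. Inner products are linear in the second argument.

### 2.1 The representation

Fix a conjugation on $\mathfrak h$ that preserves $\mathfrak h_\pm$ and commutes with $h$. On the lattice, take complex conjugation of $\hat g$. Define
$$\mathcal K=\mathfrak h\oplus\mathfrak h,\qquad \mathcal K_\pm=\mathfrak h_\pm\oplus\mathfrak h_\pm,\qquad \overline{g_1\oplus g_2}=\bar g_2\oplus\bar g_1,$$
$$H=h\oplus(-h),\quad K=\beta H,\quad S=(1+e^{-K})^{-1},\quad s=S^{1/2},\quad s'=(1-S)^{1/2}.$$
The conjugation anticommutes with $H$, commutes with $e^{itH}$, and exchanges $s$ and $s'$. We write $\xi_t=e^{-itH}\xi$.

The fields $\Phi(g_1\oplus g_2)=a^*(g_1)+a(\bar g_2)$ are linear in their argument and satisfy
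$$\Phi(\xi)^*=\Phi(\bar\xi),\qquad \{\Phi(\xi)^*,\Phi(\zeta)\}=\langle\xi,\zeta\rangle. \tag{3}$$
The free dynamics sends $\Phi(\xi)$ to $\Phi(e^{itH}\xi)$. Fix a finite conjugation-invariant set $\mathcal F\subset D(H)$ such that $V$ is a polynomial in the $\Phi(F)$, $F\in\mathcal F$.

We use the following standard facts; see [O, §4], [JP2] and [DJP1]. The GNS space $\mathcal H$ of $\omega$ is $\mathbb C^d\otimes\mathbb C^d$ tensored with the fermionic Fock space over $\mathcal K$. The cyclic and separating vector $\Omega$ lies in the vacuum sector. Write $c^*,c$ for the Fock creation and annihilation operators, $N=d\Gamma(1)$, and $J,\Delta$ for the modular data. Identifying $\mathcal O$ with its image,
$$\Phi(\xi)=c^*(s\xi)+c(s\bar\xi),\qquad J\Phi(\xi)J=\big(c^*(s'\bar\xi)-c(s'\xi)\big)(-1)^N,\qquad \Delta=e^{-d\Gamma(K)}. \tag{4}$$

The Liouvillean is $L=L_0+I$, where $L_0=d\Gamma(H)$ and $I=U-JUJ$. We have
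$$e^{itL}=\Theta_t\,J\Theta_tJ\,e^{itL_0},\qquad \Theta_t=e^{it(L_0+U)}e^{-itL_0}\in\mathcal O .$$
The group $\tau_t(X)=e^{itL}Xe^{-itL}$ on $\mathcal B(\mathcal H)$ extends $\alpha_t$. Every normal state is a vector state, and every normal invariant state is given by a vector in $\ker L$.

**Lemma 4.** We have (e)⇒(d)⇒(c)⇒(b)⇒(a) and (e)⇒(f)⇒(c).

*Proof.* Under (e), the spectral measures of a dense set of vectors have integrable Fourier transforms, which gives (d). The implications (d)⇒(c)⇒(b) are immediate. If $\chi$ is dark, the normal state $\langle\chi,\cdot\,\chi\rangle\otimes\omega_\rho$ is invariant under the free dynamics and vanishes on all commutators $[U,X]$. It is therefore $\alpha$-invariant, so (b)⇒(a). Under (f), a normal invariant state would satisfy both $\nu(\sigma)\ge2\kappa$ and $-\nu(\sigma)\ge2\kappa$, so (f)⇒(c).

Assume (e) and put $\mathbf K=d\Gamma(K)$. Differentiating $e^{-ir\mathbf K}\Theta_te^{ir\mathbf K}$ at $r=0$ by Duhamel's formula gives the entropy balance identity of [JP1]:
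$$\Theta_t\mathbf K\Theta_t^*=\mathbf K+\int_0^t\alpha_r(\sigma)\,dr .$$
Let $\psi=X\Omega$ be a unit vector, where $X$ is a polynomial with matrix coefficients in fields with arguments in $D(H)$. Let $\nu$ be its state. Jensen's inequality and Tomita's relation give
$$\begin{aligned}
\exp\Big(-\tfrac12\langle\psi,\mathbf K\psi\rangle-\tfrac12\int_0^t\nu(\alpha_r(\sigma))\,dr\Big)
&\le\langle\Theta_t^*X\Omega,\Delta^{1/2}\Theta_t^*X\Omega\rangle\\
&=\langle\Theta_t^*X\Omega,JX^*\Theta_t\Omega\rangle
=\langle XJXJ\Omega,e^{itL}\Omega\rangle .
\end{aligned}$$
The vector $XJXJ\Omega$ has finitely many particles, so the right side is $O(e^{-\kappa|t|})$. This proves (f) for a norm-dense set of normal states, and hence for all of them. ∎

### 2.2 Asymptotic fields

Since $V$ need not be even, we adjoin the parity. Let $\vartheta$ be the automorphism of $\mathcal O$ that fixes $M_d$ and changes the sign of every field. Form the crossed product $\tilde{\mathcal O}=\mathcal O\oplus\mathcal OP$, where $P$ is a self-adjoint unitary with $PXP=\vartheta(X)$.

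Extend the free dynamics by fixing $P$, and perturb it by $U$. The resulting dynamics, still called $\alpha$, preserves both summands. We always extend states from $\mathcal O$ to $\tilde{\mathcal O}$ by zero on $\mathcal OP$. This preserves positivity and invariance.

The fields $B(\xi)=iP\Phi(\xi)$ satisfy (3), commute with $M_d$ and anticommute with $P$. Moreover,
$$[\Phi(F),B(\xi)]=-i\langle\bar F,\xi\rangle P. \tag{5}$$
Hence
$$\frac d{dt}\alpha_t(B(\xi_t))=i\lambda\,\alpha_t([V,B(\xi_t)]),\qquad \|[V,B(\xi_t)]\|\le C\sum_{F\in\mathcal F}|\langle F,\xi_t\rangle| . \tag{6}$$

Let $\mathcal T_\pm$ be the space of $\xi\in\mathcal K_\pm$ such that:

- the spectral measure of $\xi$ for $H$ has a bounded, compactly supported density;
- $t\mapsto\langle F,\xi_t\rangle$ is integrable for every $F\in\mathcal F$.

These spaces are invariant under conjugation. They are also invariant under $\phi(H)$ for every smooth $\phi$, as one sees by cutting off $\phi$ and using Fourier inversion. In particular, $s$, $s'$, $e^{\pm K}$ and $e^{izH}$ ($z\in\mathbb C$) preserve them. Put $\mathcal T=\mathcal T_+\cup\mathcal T_-$.

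By (6), the norm limits
$$B^{\rm out}(\xi)=\lim_{t\to+\infty}\alpha_t(B(\xi_t)),\qquad B^{\rm in}(\xi)=\lim_{t\to-\infty}\alpha_t(B(\xi_t))$$
exist for $\xi\in\mathcal T$. For each $\#\in\{\mathrm{in},\mathrm{out}\}$, the fields $B^\#$ satisfy (3), $\|B^\#(\xi)\|\le\|\xi\|$, and $\alpha_t(B^\#(\xi))=B^\#(e^{itH}\xi)$.

**Definition.** An invariant state $\eta$, not necessarily normal, is *transparent* if
$$\eta\big(B^\#(\xi)X\big)=\eta\big(XB^\#(e^{-K}\xi)\big) \tag{7}$$
for all $\xi\in\mathcal T$, all $X\in\tilde{\mathcal O}$ and both choices of $\#$.

## 3. A time-averaged positive commutator

Write $n(\xi)=c^*(\xi)c(\xi)$.

**Lemma 5.** Let $\mu$ be a state on $\mathcal B(\mathcal H)$ and $\eta$ its restriction to $\mathcal O$. Let $\xi$ have compact spectral support, and put $\xi'=s(1+e^K)\bar\xi$ and $\xi''=s(1+e^{-K})\xi$. Then, for $X\in\tilde{\mathcal O}$,
$$\big|\eta(XB(e^{-K}\xi))-\eta(B(\xi)X)\big|\le\|X\|\Big(\mu(n(\xi'))^{1/2}+\mu(n(\xi''))^{1/2}\Big).$$

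*Proof.* Write $X=X_0+X_1P$, so that $\|X_1\|\le\|X\|$. The difference on the left is
$$i\eta\big(X_1\Phi(e^{-K}\xi)+\Phi(\xi)\vartheta(X_1)\big).$$
The operator $T=c^*(se^{-K}\xi)-c(s\bar\xi)$ satisfies
$$\{T,\Phi(\zeta)\}=\langle\bar\zeta,(1-S)\xi\rangle-\langle\bar\xi,S\zeta\rangle=0$$
for all $\zeta$. Hence $X_1T=T\vartheta(X_1)$. By (4), $\Phi(e^{-K}\xi)=T+c(\xi')$ and $\Phi(\xi)=-T+c^*(\xi'')$. The difference therefore equals $i\mu\big(X_1c(\xi')+c^*(\xi'')\vartheta(X_1)\big)$. Apply the Cauchy–Schwarz inequality. ∎

**Proposition 6.** If there is no transparent state, then (e) holds.

*Proof.* By (4), $I$ is a polynomial with matrix coefficients in $(-1)^N$ and in $c(g),c^*(g)$, where $g\in\mathcal G=s\mathcal F\cup s'\mathcal F$. Thus, for bounded self-adjoint $b$ on $\mathcal K$,
$$\|[I,d\Gamma(b)]\|\le C\sum_{g\in\mathcal G}\|bg\|. \tag{8}$$
For $\xi\in\mathcal T$, the functions $\langle g,\xi_t\rangle$ are integrable. The derivative of $\tau_t(n(\xi_t))$ is $\tau_t(i[I,n(\xi_t)])$, so by (8) the norm limits
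$$n^{\rm out/in}(\xi)=\lim_{t\to\pm\infty}\tau_t(n(\xi_t))\ge0$$
exist.

*Step 1: compactness.* Let $\mathcal S$ be the weak-\* compact set of all $\tau$-invariant states on $\mathcal B(\mathcal H)$. Suppose that $\mu\in\mathcal S$ vanishes on every $n^\#(\xi)$. Then $\mu(n(\xi_t))\to0$ as $|t|\to\infty$, for each $\xi\in\mathcal T$. Apply Lemma 5 to $\xi_t$ and $\alpha_{-t}(X)$, use invariance, and let $t\to\pm\infty$. This gives (7) for the restriction of $\mu$, contrary to the hypothesis.

The open sets $\{\mu:\mu(n^{\rm in}(\xi)+n^{\rm out}(\xi))>0\}$ therefore cover $\mathcal S$. By compactness there are a finite set $\Xi\subset\mathcal T$ and $\varepsilon>0$ with
$$\sum_{\xi\in\Xi}\mu\big(n^{\rm in}(\xi)+n^{\rm out}(\xi)\big)\ge3\varepsilon\qquad(\mu\in\mathcal S). \tag{9}$$

*Step 2: the conjugate operator.* If $\xi$ has spectral density at most $m$, Plancherel's theorem gives $\int|\langle\xi_t,\zeta\rangle|^2dt\le2\pi m\|\zeta\|^2$. Hence
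$$b_R=\sum_{\xi\in\Xi}\Big(\int_R^\infty-\int_{-\infty}^{-R}\Big)|\xi_t\rangle\langle\xi_t|\,dt$$
is bounded and self-adjoint, and $b_R\to0$ strongly as $R\to\infty$. It acts within a bounded spectral subspace of $H$. Conjugation by $e^{irH}$ shifts the limits of integration, so
$$w_R:=i[H,b_R]=\sum_{\xi\in\Xi}\big(|\xi_R\rangle\langle\xi_R|+|\xi_{-R}\rangle\langle\xi_{-R}|\big).$$

Consider the bounded self-adjoint operator
$$D_R=d\Gamma(w_R)+i[I,d\Gamma(b_R)].$$
The second term tends to zero in norm, by (8). By invariance, $\mu(d\Gamma(w_R))$ converges to the left side of (9), uniformly in $\mu\in\mathcal S$. Fix $R$ so large that $\mu(D_R)\ge2\varepsilon$ on $\mathcal S$, and drop the index $R$.

*Step 3: time averaging.* There is $T>0$ such that
$$\int_0^T\tau_t(D)\,dt\ge\varepsilon T. \tag{10}$$
Otherwise there would be unit vectors $\psi_j$ for which the states $\mu_j=j^{-1}\int_0^j\langle\psi_j,\tau_t(\cdot)\psi_j\rangle dt$ satisfy $\mu_j(D)<\varepsilon$. A weak-\* limit point would lie in $\mathcal S$, contradicting Step 2.

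*Step 4: complex deformation.* Put $A=d\Gamma(b)$. For real $z$ we have $e^{-izA}Le^{izA}=L+M(z)$, where
$$M(z)=d\Gamma\Big(\int_0^ze^{-irb}\,w\,e^{irb}\,dr\Big)+I(z)-I .$$
Here $I(z)$ is obtained from $I$ by replacing $c^*(g)$ with $c^*(e^{-izb}g)$ and $c(g)$ with $c(e^{-i\bar zb}g)$. The operator $w$ has finite rank, and $\|d\Gamma(x)\|\le\|x\|_1$ for fermions. So $M$ is an entire function with values in $\mathcal B(\mathcal H)$, with $M(0)=0$ and $M'(0)=D$.

Since $A$ commutes with $N$ and $|A|\le\|b\|N$, analytic continuation gives
$$\langle\phi,e^{-itL}\psi\rangle=\langle e^{-i\bar zA}\phi,\ e^{-it(L+M(z))}e^{-izA}\psi\rangle \tag{11}$$
for $\phi,\psi\in D(e^N)$ and $|\operatorname{Im}z|\,\|b\|<1$.

Take $z=-iy$ with $y>0$. The Dyson series gives
$$e^{iTL}e^{-iT(L+M(-iy))}=1-y\int_0^T\tau_t(D)\,dt+O(y^2).$$
By (10), this has norm less than $1$ for small $y$. The semigroup property then gives $\|e^{-it(L+M(-iy))}\|\le Ce^{-\kappa t}$ for $t\ge0$, with some $\kappa>0$. Now (11) proves (e) for one sign of $t$, and complex conjugation gives the other. ∎

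## 4. Properties of transparent states

For an invariant state $\eta$, put
$$\mathcal N=\{X\in\tilde{\mathcal O}:\eta(X^*X)=0\},\qquad \mathcal N_0=\mathcal N\cap\mathcal N^*,\qquad (X,X')=\eta(\{X^*,X'\}).$$
Then $\mathcal N$ is a closed left ideal on which $\eta$ vanishes, and $\mathcal N_0$ is the null space of the semi-inner product $(\cdot,\cdot)$. Both are $\alpha$-invariant, so $\delta$ preserves them on its domain. Write $X\equiv X'$ if $X-X'\in\mathcal N_0$.

The set
$$\mathcal C=\{X:\mathcal NX\subset\mathcal N,\ \mathcal NX^*\subset\mathcal N\}$$
is an invariant unital C\*-algebra containing $\mathcal N_0$ as a two-sided ideal. Congruences between elements of $\mathcal C$ can therefore be multiplied.

**Lemma 7.** Let $\eta$ be transparent. Then all $B^\#(\xi)$ lie in $\mathcal C$, and
$$\{B^{\rm out}(u),B^{\rm in}(v)\}\equiv0\qquad(u\in\mathcal T_\pm,\ v\in\mathcal T_\mp).$$

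*Proof.* For $X\in\mathcal N$ and $B=B^\#(\xi)$, (7) gives $\eta(B^*X^*XB)=\eta(B^\#(e^K\xi)B^*X^*X)=0$. This proves the first claim.

Let $u\in\mathcal T_+$ and $v\in\mathcal T_-$; the other case is symmetric. Define
$$R(z)=\{B^{\rm out}(u),B^{\rm in}(e^{izH}v)\},\qquad g(z)=\eta\big(R(\bar z)^*R(z)\big).$$
The function $g$ is entire and bounded on every horizontal strip. It is a sum of expectations of products of four fields, with arguments $u$, $\bar u$, $e^{izH}v$ and $e^{izH}\bar v$.

In each product, use (7) four times to move each factor from the front to the back. This restores the original order. It multiplies the arguments in $\mathcal T_\pm$ by $e^{-\beta_\pm H}$. By invariance and analytic continuation, the expectation is also unchanged if all four arguments are multiplied by $e^{\beta_+H}$. Hence
$$g(z)=g\big(z+i(\beta_--\beta_+)\big).$$
Since $\beta_+\ne\beta_-$, the function $g$ is bounded on $\mathbb C$, and so it is constant.

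As $t\to+\infty$, the definitions of the asymptotic fields give, in norm,
$$B^{\rm out}(u)=\alpha_{t/2}(B(u_{t/2}))+o(1),\qquad B^{\rm in}(e^{itH}v)=\alpha_t(B^{\rm in}(v))=\alpha_{t/2}(B(v_{-t/2}))+o(1).$$
The leading terms anticommute because $\mathcal K_+\perp\mathcal K_-$. Thus $g(t)\to0$, so $g(0)=0$ and $R(0)\in\mathcal N$. The same argument applies to $R(0)^*$. ∎

**Lemma 8.** Let $\eta$ be invariant, and let $p\in M_d$ be the support projection of its restriction to $M_d$. If $Vp\in M_d$, there is a dark vector.

*Proof.* Put $q=1-p$, so that $\mathcal N\cap M_d=M_dq$. Since $\delta(q)=i(Uq-qU)\in\mathcal N$, we have $qU\in\mathcal N$. Therefore $qUp=qU-qUq$ lies in $\mathcal N\cap M_d=M_dq$, and so $qUp=0$. Thus $Up=pUp$ is a Hermitian matrix. Any unit eigenvector of it in the range of $p$ is dark. ∎

## 5. Proof of Theorem 1

Here $V=Y\Phi(F)$ with $F=f\oplus\bar f=\bar F$. The component $F_\pm\in\mathcal K_\pm$ has spectral density $m_\pm$. Put
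$$Z=YP,\qquad Z_t=\alpha_t(Z),\qquad k_\xi(t)=\langle F,\xi_t\rangle .$$
By (5) and (6),
$$\frac d{dt}\alpha_t(B(\xi_t))=\lambda k_\xi(t)Z_t,\qquad \{Z,B(\xi)\}=0. \tag{12}$$
If an invariant state has $(Z,Z)=2\eta(Y^2)=0$, then $Yp=0$, and Lemma 8 gives a dark vector. By Lemma 4 and Proposition 6, it therefore suffices to prove $(Z,Z)=0$ for transparent states in part 2, and for normal invariant states in part 1.

### Part 2

Let $\eta$ be transparent, $u\in\mathcal T_+$ and $v\in\mathcal T_-$. Integrating (12),
$$B^{\rm out}(u)=B^{\rm in}(u)+\lambda\int k_u(t)Z_t\,dt,\qquad B^{\rm in}(v)=\alpha_t(B(v_t))-\lambda\int_{-\infty}^tk_v(r)Z_r\,dr. \tag{13}$$
Since $\{B^{\rm in}(u),B^{\rm in}(v)\}=0$, Lemma 7 gives
$$\iint_{r<t}k_u(t)k_v(r)\,\mathcal A(t-r)\,dr\,dt=0,\qquad \mathcal A(t)=\eta(\{Z_t,Z\}). \tag{14}$$

Let $\mathcal I$ be the interval in the hypothesis, and let $\phi\in C_c^\infty(\mathcal I)$. Choose $\psi\in C_c^\infty(-\mathcal I)$ with $\psi(-E)=1$ on the support of $\phi$. As $m_-$ is even, we can set
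$$u=(\phi/m_+)(H)F_+,\qquad v=(\psi/m_-)(H)F_- .$$
These vectors have bounded, compactly supported spectral densities. The functions $k_u(t)=\int\phi(E)e^{-itE}dE$ and $k_v(t)=\int\psi(E)e^{-itE}dE$ are Schwartz functions. So $u\in\mathcal T_+$ and $v\in\mathcal T_-$, and (14) becomes
$$\int_0^\infty\mathcal A(t)\int\phi(E)e^{-itE}\,dE\,dt=0 .$$

The function $\int_0^\infty\mathcal A(t)e^{-itz}dt$ is analytic for $\operatorname{Im}z<0$ and is $O(|\operatorname{Im}z|^{-1})$. We have shown that its distributional boundary value vanishes on $\mathcal I$. Such a function is identically zero [H, Theorem 3.1.15]. Since $\mathcal A$ is continuous, $(Z,Z)=\mathcal A(0)=0$. ∎

### Part 1

For rough $f$ there may be too few test vectors, so we use trace class scattering theory. Let $\eta$ be normal and invariant. Complete $\tilde{\mathcal O}/\mathcal N_0$ in the inner product $(\cdot,\cdot)$. On this Hilbert space, $\alpha_t$ induces a strongly continuous unitary group $e^{it\mathcal L}$.

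The map $j\xi=B(\xi)$ is an isometry from $\mathcal K$, and (12) gives
$$j^*Z=0,\qquad \mathcal Lj-jH=-i\lambda|Z\rangle\langle F| . \tag{15}$$
Pearson's theorem [P] states that if $\mathcal Lj-jH$ is trace class, then the strong limits $W_\pm=\lim_{t\to\pm\infty}e^{it\mathcal L}je^{-itH}$ exist on the absolutely continuous subspace of $H$. Here that subspace is all of $\mathcal K$. The operators $W_\pm$ intertwine $H$ and $\mathcal L$.

Define the operator $0\le\mathbf S\le1$ by $(X,\mathbf SX')=\eta(X^*X')$. The state $\eta$ is given by a vector $\Psi\in\mathcal H$. For every $\xi\in\mathcal K$ we have $\xi_t\to0$ weakly, and hence $c(\xi_t)\Psi\to0$, as $|t|\to\infty$. Lemma 5 and invariance therefore give
$$\big(X,\alpha_t(B(\xi_t))\big)=\eta\big(X^*\alpha_t(B(S^{-1}\xi_t))\big)+o(1).$$
It follows that $\mathbf SW_\pm=W_\pm S$.

Choose a bounded Borel set $\Sigma$ of positive measure on which both $m_\pm$ are bounded below by a positive constant. Put $u^\pm=(1_\Sigma/m_\pm)(H)F_\pm$. Then $k_{u^+}=k_{u^-}$, so (12) gives
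$$\zeta:=(W_+-W_-)u^+=(W_+-W_-)u^- .$$
Consequently
$$(1+e^{-\beta_+\mathcal L})^{-1}\zeta=\mathbf S\zeta=(1+e^{-\beta_-\mathcal L})^{-1}\zeta,$$
and so $\zeta\in\ker\mathcal L$. But $\zeta$ lies in the absolutely continuous subspace of $\mathcal L$. Hence $\zeta=0$.

Taking Abel means in (12), we also have $\zeta=2\pi\lambda\lim_{y\downarrow0}\Pi_y(\mathcal L)Z$, where $\Pi_y$ is the Poisson integral of $1_\Sigma$. By Fatou's lemma, the absolutely continuous part of the spectral measure of $Z$ vanishes on $\Sigma$. Thus $G(z)=(Z,(\mathcal L-z)^{-1}Z)$ satisfies $\operatorname{Im}G(E+i0)=0$ almost everywhere on $\Sigma$.

On the other hand, (15) gives $j^*(\mathcal L-z)^{-1}Z=-i\lambda G(z)(H-z)^{-1}F$. Taking squared norms and multiplying by $\operatorname{Im}z>0$,
$$\operatorname{Im}G(z)\ge\lambda^2|G(z)|^2\operatorname{Im}\langle F,(H-z)^{-1}F\rangle .$$
The last factor has boundary value $\pi(m_++m_-)>0$ almost everywhere on $\Sigma$. So $G(E+i0)=0$ on a set of positive measure. The Borel transform of a nonzero finite positive measure has nonzero boundary values almost everywhere. Therefore $(Z,Z)=0$. ∎

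## 6. Proof of Theorem 2

Let $\mathcal O_\ell\cong M_{d2^\ell}$ be the algebra of the finite system and the sites $1,\dots,\ell$. Put
$$e_x=1_{\{x\}}\oplus0,\qquad B_x=B(e_x),\qquad W_x=2[V,B_x].$$
Then $W_x\in\mathcal O_\ell P$ for $1\le x\le\ell$, and $W_x=0$ otherwise. The equation of motion is
$$\delta(B_x)=\tfrac i2\big(B_{x-1}+B_{x+1}+\lambda W_x\big)-i\gamma B_x. \tag{16}$$

**The exceptional set.** For $1\le x\le\ell$ define Hermitian elements of $\mathcal O_\ell$ by
$$A_x=\{B_{x+1}^*,W_x\}+\{W_x^*,B_{x+1}\},\qquad C_x=\{W_x^*,W_x\}\ge0 .$$
Note that $A_\ell=0$. Regarding these as matrices of size $d2^\ell$, set
$$\mathcal E=\{\lambda\in\mathbb R\setminus\{0\}:\ \ker(A_x+\lambda C_x)\not\subset\ker C_x\text{ for some }x\}.$$
The index $x=\ell$ contributes nothing. Fix $x<\ell$, and suppose that $(A_x+\lambda_iC_x)\psi_i=0$ and $C_x\psi_i\ne0$ for distinct real $\lambda_i$. Hermiticity gives $\langle\psi_i,C_x\psi_k\rangle=0$ for $i\ne k$. The vectors $C_x^{1/2}\psi_i$ are thus nonzero and orthogonal, so there are at most $d2^\ell$ of them. Hence $|\mathcal E|\le(\ell-1)d2^\ell$.

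Now let $\lambda\notin\mathcal E\cup\{0\}$, and let $\eta$ be transparent. By Lemma 4 and Proposition 6, it suffices to produce a dark vector.

*Step 1: a free comparison field.* Let $\hat g\in C_c^\infty(\pm(0,\pi))$. Then $g\oplus0\in\mathcal T_\pm$. The phase $ky-t\cos k$ has derivative $y+t\sin k$, so two integrations by parts give
$$|(e^{-ith}g)(y)|\le C_g(y+|t|)^{-2}\qquad(y\ge1,\ \pm t\ge0). \tag{17}$$
Such vectors and their conjugates span a dense subspace of $\mathcal K_\pm$. The asymptotic fields and Lemma 7 therefore extend by continuity to $\mathcal K_\pm$.

Let $e_x^\pm$ be the component of $e_x$ in $\mathcal K_\pm$, and define
$$\tilde B_x=B^{\rm out}(e_x^+)+B^{\rm in}(e_x^-)\in\mathcal C .$$
Covariance and Lemma 7 give
$$\delta(\tilde B_x)=\tfrac i2(\tilde B_{x-1}+\tilde B_{x+1})-i\gamma\tilde B_x,\qquad \{\tilde B_x^*,\tilde B_x\}\equiv1. \tag{18}$$

For $g$ as above, put $g^x=g(\cdot-x)\oplus0$. By (6) and (17), $\|B^\#(g^x)-B(g^x)\|=O(|x|^{-1})$ as $x\to-\infty$, where $\#$ is out for the sign $+$ and in for the sign $-$. Approximating $1_{\{0\}}$ by a sum of two such functions shows that $D_x=B_x-\tilde B_x$ satisfies
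$$\|D_x\|\to0\qquad(x\to-\infty). \tag{19}$$

*Step 2: $B_x\equiv\tilde B_x$ for $x\le1$.* Put $w(x,y)=(\tilde B_y,D_x)$. By invariance, $\delta$ is skew-symmetric for $(\cdot,\cdot)$. For $x\le0$ and all $y$, (16) and (18) therefore give the discrete wave equation
$$w(x+1,y)-w(x,y+1)=w(x,y-1)-w(x-1,y).$$
The right side is the left side evaluated at $(x-1,y-1)$. Iterating and using (19), both sides vanish. Hence $w(x,y)=w(x-m,y+m)$ for $x\le1$ and $m\ge0$, and (19) gives $w(x,y)=0$.

Thus, for $x\le1$,
$$1=(B_x,B_x)=(\tilde B_x,\tilde B_x)+(D_x,D_x)=1+(D_x,D_x),$$
and so $D_x\equiv0$.

*Step 3: crossing the interaction region.* Let $1\le x\le\ell$, and suppose that $B_y\equiv\tilde B_y$ for all $y\le x$. Comparing (16) with (18) gives
$$B_{x+1}+\lambda W_x\equiv\tilde B_{x+1}.$$
Both sides therefore lie in $\mathcal C$. Taking the anticommutator of each side with its adjoint gives $1+\lambda A_x+\lambda^2C_x\equiv1$. Hence $A_x+\lambda C_x\in\mathcal N$.

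Since $\lambda\notin\mathcal E$, we can write $C_x=M(A_x+\lambda C_x)$ with $M\in\mathcal O_\ell$. So $(W_x,W_x)=\eta(C_x)=0$, and $B_{x+1}\equiv\tilde B_{x+1}$. By induction,
$$B_x\in\mathcal C,\qquad [V,B_x]\equiv0\qquad(1\le x\le\ell). \tag{20}$$

*Step 4: the dark vector.* First, an element of $\mathcal O_\ell$ that commutes with all $B_x$ and $B_x^*$, $1\le x\le\ell$, lies in $M_d$. Indeed, it commutes with every $B_xB_x^*=a_x^*a_x$, so it is even. It then commutes with $P$, and hence with all $a_x$ and $a_x^*$.

Let $p$ be the support of the restriction of $\eta$ to $\mathcal O_\ell$, so that $\mathcal N\cap\mathcal O_\ell=\mathcal O_\ell(1-p)$. By (20), the unitaries $B_x+B_x^*$ and $i(B_x-B_x^*)$ lie in $\mathcal C$. Conjugation by them preserves both $\mathcal N$ and $\mathcal O_\ell$, and therefore fixes $p$. So $p\in M_d$, and $p$ is also the support of $\eta$ on $M_d$.

By (20), $P[V,B_x]$ and $P[V,B_x^*]$ lie in $\mathcal N\cap\mathcal O_\ell$. Hence $[V,B_x]p=[V,B_x^*]p=0$. Thus $Vp$ commutes with all $B_x$ and $B_x^*$, and $Vp\in M_d$. Lemma 8 gives a dark vector. ∎

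## 7. Proof of Theorem 3

Let $\varsigma_+,\varsigma_-$ be two anticommuting Pauli matrices. The map $a(g)\mapsto\varsigma_\pm a(g)$, $g\in\mathfrak h_\pm$, embeds the spin–fermion algebra in $M_d\otimes M_2\otimes\mathrm{CAR}(\mathfrak h_+\oplus\mathfrak h_-)$. It carries the interaction to $V_++V_-$, where
$$V_\pm=-iZ_\pm B(F_\pm),\qquad Z_\pm=Q_\pm\varsigma_\pm P,\qquad F_\pm=f_\pm\oplus\bar f_\pm .$$
The embedding respects the reference states, the dynamics and $\sigma$. In particular, the original GNS representation is a subrepresentation of the new one, so normal states extend to normal states.

It therefore suffices to prove (f) for the larger algebra. This gives (f) for the original model, and (f)⇒(c) as in Lemma 4. By Lemma 4 and Proposition 6, we need only exclude transparent states. Suppose that $\eta$ is one.

Let $\mathcal W_\pm$ be the closed linear span of $B^{\rm in}(\mathcal T_\pm)$ and $B^{\rm out}(\mathcal T_\pm)$. These spaces are $\alpha$-invariant. By Lemma 7 and (3), they lie in $\mathcal C$ and anticommute with each other modulo $\mathcal N_0$.

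The vectors $(\phi/m_\pm)(H)F_\pm$, with $\phi\in C_c^\infty(\mathbb R)$, belong to $\mathcal T_\pm$, and their closure contains $F_\pm$. Formula (13) holds for them with $Z_\pm$ in place of $Z$, and the corresponding functions $k$ are dense in $L^1(\mathbb R)$. Its first identity gives $\alpha_t(Z_\pm)\in\mathcal W_\pm$ for all $t$. Its second identity then gives $B(F_\pm)\in\mathcal W_\pm$.

Let $\mathcal X$ be the set of elements of $\mathcal C$ that anticommute with $\mathcal W_-$ modulo $\mathcal N_0$. It is a closed invariant subspace, it contains $\mathcal W_+$ and $\mathcal N_0$, and it is closed under products of three elements. For $X\in\mathcal X$ we therefore have $[V_+,X]\in\mathcal X$ and $[V_-,X]\equiv0$. If also $X\in M_{2d}P$, then
$$i[H_S,X]=\delta(X)-i\lambda[V_++V_-,X]\in\mathcal X .$$
Start from $X=Z_+$, iterate, and take the anticommutator with $Z_-$. Removing the invertible factor $\varsigma_+\varsigma_-$ gives
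$$[\mathrm{ad}_{H_S}^n(Q_+),Q_-]\in\mathcal N\cap M_d\qquad(n\ge0). \tag{21}$$

Write $\mathcal N\cap M_d=M_dq$, where $q\ne1$ is a projection. Since $Z_\pm\in\mathcal C$, we have $qZ_\pm\in\mathcal N$, and hence $qQ_\pm\in M_dq$. So $q$ commutes with $Q_\pm$. Then $\delta(q)=i[H_S,q]$ lies in $M_dq$, so $q$ also commutes with $H_S$. Irreducibility gives $q=0$.

All the commutators in (21) therefore vanish. This means that $[e^{itH_S}Q_+e^{-itH_S},Q_-]=0$ for every $t$, contrary to the hypothesis. ∎
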